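\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\X}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Go}{\G_\circ}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fGo}{\fG_\circ}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\uG}{\underline{\G}}
\newcommand{\ufG}{\underline{\fG}}
\newcommand{\uC}{\underline{\C}}
\newcommand{\uuC}{\underline{\underline{\C}}}
\newcommand{\uS}{\underline{\cS}{}}
\newcommand{\uuS}{\underline{\underline{\cS}}{}}
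\newcommand{\uV}{\underline{V}}
\newcommand{\uh}{\underline{h}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\uom}{\underline{\omega}}
\newcommand{\uuom}{\underline{\underline{\omega}}{}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pp}{\partial}
\newcommand{\act}{\triangleleft}

\title[Gauge theory with corners revisited]{Gauge theory with corners revisited:\\
reduction from the support of the momentum map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Riello and Schiavina on the reduced
phase space of a locally Hamiltonian gauge theory over a manifold with boundary.

A configuration solves the constraint exactly when its momentum, viewed as a
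distribution, is supported on the boundary. Together with the transformation
law of the momentum map, this criterion yields the constraint gauge ideal and
the reduced flux map. One lemma then gives both stages of the reduction, and
its formula for the reduced form identifies the flux superselection sectors
with the symplectic leaves. The only tools are integration by parts, Cartan's
calculus and linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

In Hamiltonian form, a gauge theory consists of a symplectic space of fields
$(\X,\omega)$ over a compact manifold $\Sigma$, a gauge group $\G$ acting with
momentum map $H$, and a set $\C\subset\X$ of solutions to the constraints. If
$\Sigma$ is closed, then $\C=H^{-1}(0)$ and $\C/\G$ is a symplectic quotient.
This fails when $\Sigma$ has a boundary, called the \emph{corner} because it
has codimension two in spacetime. In Maxwell theory, for instance,
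\[
\langle H,\xi\rangle=\int_\Sigma E\cdot\nabla\xi
=-\int_\Sigma \xi\,\mathrm{div}E+\int_{\pp\Sigma}\xi\,E\cdot n ,
\]
so the Gauss constraint says only that the distribution $H$ is supported on
$\pp\Sigma$.

Riello and Schiavina \cite{RS22} determined the structure of $\C/\G$ in
general. There is a normal subgroup $\Go\subset\G$ whose momentum map vanishes
exactly on $\C$, and $\C/\Go$ is symplectic. What remains of $H$ on $\C$ is a
boundary term, the \emph{flux}. Dividing by the rest of the gauge group gives a
Poisson space, whose leaves are labelled by the orbits of the flux.

We start from the observation about supports. Fix $\phi_\bullet\in\C$ and put
$J\doteq H-H(\phi_\bullet)$. Then
\[
\phi\in\C\iff \mathrm{supp}\,J(\phi)\subset\pp\Sigma,
\qquad
J(\phi\act g)=J(\phi)\circ\Ad_g+J(\phi_\bullet\act g).
\]
For $\phi\in\C$, the first and last terms of the second formula both lie in
$J(\C)$. Hence the annihilator of $J(\C)$ is an ideal on which the cocycle
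vanishes, and by the first formula its momentum map cuts out $\C$. Locality
plays no further role. The rest follows by splitting a tangent vector into a
gauge direction and a direction that preserves the momentum.

\subsection*{Summary of results}

The notation is explained in Section \ref{sec:setup}. The assumptions are
stated where they are first needed, and are numbered as in \cite{RS22}.

\begin{maintheorem}[{\cite[Theorem 1]{RS22}}]\label{thm:main}
Let $(\X,\bom,\G,\bH)$ satisfy Assumption \ref{a1}. Then $\bH=\bH_\circ+d\bh$
for a unique form $\bH_\circ$ of order $0$. Put $\C\doteq H_\circ^{-1}(0)$, fix
$\phi_\bullet\in\C$, and put $h\doteq\int_\Sigma d\bh$,
$h_\bullet\doteq h-h(\phi_\bullet)$ and $\F\doteq h_\bullet(\C)$. The expression
\[
k_\bullet(\xi,\eta)\doteq\langle L_{\rho(\xi)}h_\bullet,\eta\rangle
-\langle h_\bullet,[\xi,\eta]\rangle
\]
is constant on $\C$, and on all of $\X$ if the bracket of $\fG$ is pointwise.
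Its value $k$ is a Chevalley--Eilenberg cocycle, and
$\langle\ad^*_k(\xi)f,\eta\rangle\doteq\langle f,[\xi,\eta]\rangle+k(\xi,\eta)$
generates an affine action of $\G$ on $\F$. Write $\cO_f$ for the orbit of
$f\in\F$ and $\Omega_{[f]}$ for its Kirillov--Kostant--Souriau (KKS) form.
\begin{enumerate}[label=(\roman*)]
\item The annihilator $\fGo\subset\fG$ of $\F$ is an ideal, and it is the
largest subalgebra that has a momentum map vanishing on $\C$. This momentum map
$J_\circ$ is unique, local and equivariant, and $\C=J_\circ^{-1}(0)$.
\item Under Assumptions \ref{a2} and \ref{a4}, $\C$ is coisotropic and its
coisotropic reduction is $\uC=\C/\Go$. Under Assumption \ref{a3} as well, this
is a symplectic manifold $(\uC,\uom)$, and $\uom$ pulls back to $\omega|_\C$.
\item In that case $h_\bullet$ descends to a momentum map
$\uh\colon\uC\to\ufG^*$ for the action of $\uG=\G/\Go$. It is equivariant up to
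$k$, which descends to $\ufG=\fG/\fGo$.
\end{enumerate}
Let $\cS_{[f],q}$ be the connected components of
$\C\cap h_\bullet^{-1}(\cO_f)$, and add Assumptions \ref{a5} and \ref{a6}.
\begin{enumerate}[label=(\roman*),resume]
\item The space $\uuC\doteq\C/\G\simeq\uC/\uG$ is the disjoint union of the
\emph{flux superselection sectors} $\uuS_{[f],q}\doteq\cS_{[f],q}/\G$. Each has
a unique symplectic form $\uuom_{[f],q}$ with
\[
\pi^*\uuom_{[f],q}=\iota^*\omega-(h_\bullet\circ\iota)^*\Omega_{[f]},
\]
where $\pi\colon\cS_{[f],q}\to\uuS_{[f],q}$ and
$\iota\colon\cS_{[f],q}\hookrightarrow\X$ are the natural maps.
\item When smooth, $\uuC$ is a partial Poisson manifold, and the sectors are its
symplectic leaves.\footnote{The proviso is that of \cite[\S6.3]{RS22}. Remark
\ref{rmk:singular} covers the case without it.}
\end{enumerate}
\end{maintheorem}

Three conditions imposed in \cite{RS22} are not needed here: connectedness of
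$\C$, regularity of the isotropy locus, and existence of the off-shell groups.

We read two points of the statement as the proofs in \cite{RS22} do. Smooth
level sets, orbits and quotients are understood to have the expected tangent
spaces, and $k_\bullet$ is claimed to be constant off $\C$ only for a pointwise
bracket. Section \ref{sec:remarks} gives a counterexample to the more literal
reading in each case. As in \cite{RS22}, local triviality of the partial
cotangent bundle in (v) is left as a separate regularity question (Remark
\ref{rmk:trivial}).

Section \ref{sec:constraint} proves the theorem up to item (i), and Section
\ref{sec:reduction} proves the rest.

\subsection*{Literature comparison}

The only proof of Theorem \ref{thm:main} known to us is the original one. The
theorem is reviewed in \cite{RS23,RS25}. Recently both stages were carried out
for gravity on a null hypersurface in \cite{HMRS26}, which obtains the Poisson
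algebra of invariant functions under regularity assumptions. For Chern--Simons
theory the construction goes back to \cite{MW98}.

The proof in \cite{RS22} splits $\bH$ by the Takens--Zuckerman theorem on the
variational bicomplex. It applies that theorem again, on the action Lie
algebroid, to find how each summand transforms. It then studies the annihilator
of the differential of the flux, and shows that it kills the cocycle by
integrating an infinitesimal identity over $\G$. The two reductions rely on
Marsden--Weinstein theory, on the KKS theorem for nuclear Fr\'echet Lie
algebras, and on \cite{Die19}. Item (v) is stated with a reference to its
finite-dimensional analogue. Our proof uses none of these steps, and includes a
proof of (v).

The ingredients are known, and our contribution is the shorter route through
them. The transformation law of $J$ is Souriau's \cite{Sou70}. Two intermediate
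results of \cite[\S\S4.6, 5.3]{RS22} say that the cocycle is a value of the
flux, and that compactly supported parameters cut out $\C$. We prove both
directly and make them the starting point. For compact groups, the link between
the span of the momentum image and the null ideal is in \cite[\S2]{LS19}. Lemma
\ref{lem:reduction} is the classical orbit reduction theorem
\cite{MW74,KKS78,OR04}, with symplectic closedness in place of a dimension
count, as in \cite{Die19,DR24}. Our proof of (v) adapts the finite-dimensional
description of Poisson quotients \cite[Chapter 10]{OR04}, using the usual
bracket of Hamiltonian functions \cite[\S48]{KM97}.

\section{Geometric setup}\label{sec:setup}

\subsection{Infinite-dimensional geometry}

Manifolds are modelled on locally convex spaces, and symplectic forms are closed
and weakly nondegenerate. We write $\delta$ for the exterior derivative and
reserve $d$ for that of $\Sigma$. We use Cartan's identities
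$L_X=\delta i_X+i_X\delta$ and $i_{[X,Y]}=L_Xi_Y-i_YL_X$ \cite[\S33]{KM97}. A
subspace $W$ of a tangent space has the symplectic orthogonal $W^\omega$, and is
\emph{symplectically closed} if $W^{\omega\omega}=W$.

Let a connected Lie group $\K$ with Lie algebra $\fK$ act from the right on
$(M,\omega)$, preserving $\omega$. Write $\rho(\xi)$ for the fundamental vector
fields and $V\doteq\rho(\fK)\subset TM$. A \emph{momentum map}
$\mu\colon M\to\fK^*$ satisfies $i_{\rho(\xi)}\omega=\delta\langle\mu,\xi\rangle$.
In other words,
\begin{equation}\label{eq:kernel}
\langle T\mu(v),\xi\rangle=\omega(\rho(\xi),v),
\qquad\text{so that}\qquad \ker T\mu=V^\omega .
\end{equation}
Suppose $\mu$ is equivariant for an affine action on $\fK^*$, with generators
$f\mapsto\xi\cdot f$. The \emph{KKS form} of an orbit $\cO\subset\mu(M)$ is
\begin{equation}\label{eq:kks}
\Omega_f(\xi\cdot f,\alpha)\doteq\langle\alpha,\xi\rangle,
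\qquad \alpha\in T_f\cO=\fK\cdot f .
\end{equation}
It is well defined and skew, because
$\langle\eta\cdot\mu(x),\xi\rangle=\omega_x(\rho(\xi),\rho(\eta))$. As the
statement of Theorem \ref{thm:main} presupposes, $\cO$ is regarded as a manifold
with these tangent spaces, on which $\Omega$ is a smooth form. We will not need
to know that $\Omega$ is closed.

\begin{definition}[Smooth preimages and quotients]\label{def:smooth}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A union $S$ of components of $\mu^{-1}(\cO)$ is \emph{smooth} if it is a
submanifold, $\mu\colon S\to\cO$ is smooth, and $TS=(T\mu)^{-1}(T\cO)$ along $S$.
\item A quotient $\pi\colon S\to S/\K$ of a $\K$-manifold is \emph{smooth} if
$S/\K$ is a manifold, $\pi$ is a submersion (locally a projection), and
$\ker T\pi=V$. Principal bundles are examples.
\end{enumerate}
\end{definition}

For a smooth quotient, $\pi^*$ is injective on forms, and every invariant form
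$\beta$ annihilated by $V$ is a pullback. Indeed, these two properties define a
form on $S/\K$ pointwise. It is smooth because it equals $s^*\beta$ for each
local section $s$.

\begin{definition}[{Partial Poisson structures; cf.\ \cite{PC19} and
\cite[\S\S2.1, 7.2]{RS22}}]\label{def:poisson}
Let $T^{\mathsf p}N\subset T^*N$ be a family of subspaces with a given module of
smooth sections. Call $F\in C^\infty(N)$ a \emph{$\mathsf p$-function} if
$\delta F$ is such a section. A \emph{partial Poisson structure} is a skew,
fibrewise linear map $\Pi^\sharp\colon T^{\mathsf p}N\to TN$ such that
$\{F,G\}\doteq\delta G(\Pi^\sharp\delta F)$ makes the $\mathsf p$-functions a
Poisson algebra. The members $Z$ of a partition of $N$ into connected immersed
symplectic manifolds are its \emph{symplectic leaves} if
$TZ=\mathrm{Im}\,\Pi^\sharp$ and $\omega_Z(\Pi^\sharp\alpha,\cdot)=\alpha|_{TZ}$
along each $Z$.
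\end{definition}

\subsection{Locally Hamiltonian spaces}

Let $\Sigma$ be a compact oriented manifold with boundary. Let $\X$ be the space
of sections of a fibre bundle over $\Sigma$, or an open subset of it, and let
$\fG$ be the space of sections of a vector bundle $\Xi\to\Sigma$. A \emph{local
$\fG^*$-valued form} assigns to $(\phi,\xi)\in\X\times\fG$ a form on $\Sigma$,
linear in $\xi$, whose value at a point depends smoothly on finite jets of
$\phi$ and $\xi$ there. It has \emph{order $0$} if no derivative of $\xi$ occurs.
Local forms are set in bold, and their integrals over $\Sigma$ in ordinary type.

\begin{assumption}\label{a1}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\X$ is connected and $\omega=\int_\Sigma\bom$ is symplectic. A connected,
locally exponential Fr\'echet Lie group $\G$ with Lie algebra $\fG$ acts on $\X$,
preserving $\bom$. The bracket and the maps $\Ad_g$ are differential
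operators.\footnote{For $\Ad_g$ this is the convention of \cite[\S3.4]{RS22}
that the coadjoint action preserves local forms.} The local $\fG^*$-valued top
form $\bH$ satisfies $i_{\rho(\xi)}\bom=\delta\langle\bH,\xi\rangle$.
\item For each $g\in\G$ there is a local $\fG^*$-valued form $\bc(g)$ with
$g^*\bH-\bH\circ\Ad_g=d\bc(g)$.
\item The constraint set $\C$ is smooth.
\end{enumerate}
\end{assumption}

Part (c) is first used in Section \ref{sec:reduction}. By then $\C$ is known to
be the zero set of $J_\circ$, and (c) is meant in the sense of Definition
\ref{def:smooth}(a).

\section{The constraint set and the constraint gauge ideal}\label{sec:constraint}

\subsection{The support criterion}

Let $\fG_c\subset\fG$ consist of the sections that vanish near $\pp\Sigma$. By
locality, it is an $\Ad$-invariant ideal.

\begin{lemma}[Support criterion]\label{lem:support}
There are local forms $\bH_\circ$ and $\bh$ with $\bH=\bH_\circ+d\bh$ and
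$\bH_\circ$ of order $0$, and $\bH_\circ$ is unique. A configuration $\phi$ lies
in $\C$ if and only if $H(\phi)$ vanishes on $\fG_c$. The set $\C$ is
$\G$-invariant.
\end{lemma}

\begin{proof}
Multiply $\bH$ by a finite partition of unity subordinate to charts that
trivialise $\Xi$. Each piece of $\langle\bH,\xi\rangle$ is a finite sum of terms
$a\,\pp_I\xi^\alpha\,dx$, where $dx$ is the coordinate volume form and $a$ is a
local function of $\phi$ supported in the chart. The identity
\[
a\,(\pp_ju)\,dx=-(\pp_ja)\,u\,dx+d(au\,i_{\pp_j}dx)
\]
removes the derivatives from $\xi$ one at a time. Summing gives the
decomposition.

For $\xi\in\fG_c$, Stokes' theorem gives
$\langle H,\xi\rangle=\int_\Sigma\langle\bH_\circ,\xi\rangle$. A form of order
$0$ is determined by its integrals against $\fG_c$: in the interior by the
fundamental lemma of the calculus of variations, and on $\pp\Sigma$ by
continuity. This proves uniqueness and the criterion.

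Finally, for $\phi\in\C$ and $\xi\in\fG_c$, Assumption \ref{a1}(b) gives
\[
\langle H(\phi\act g),\xi\rangle
=\langle H(\phi),\Ad_g\xi\rangle+\int_\Sigma d\langle\bc(g),\xi\rangle .
\]
The first term vanishes by the criterion and the second by Stokes' theorem. So
$\phi\act g\in\C$.
\end{proof}

From now on we work with the momentum map
\[
J\doteq H-H(\phi_\bullet)=H_\circ+h_\bullet,\qquad J_\eta\doteq\langle J,\eta\rangle .
\]
It agrees with $h_\bullet$ on $\C$, so $\F=J(\C)$. Since $\phi_\bullet\in\C$, the
support criterion also holds with $J$ in place of $H$.

\subsection{Equivariance}

\begin{lemma}[Transformation law]\label{lem:law}
For all $\phi\in\X$ and $g\in\G$,
\begin{equation}\label{eq:law}
J(\phi\act g)=J(\phi)\circ\Ad_g+J(\phi_\bullet\act g).
\end{equation}
The formula $f\act g\doteq f\circ\Ad_g+J(\phi_\bullet\act g)$ defines an affine
action on $\fG^*$ that preserves $\F$. Its generator is $\ad^*_k$, for the
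cocycle $k(\xi,\eta)\doteq\omega_{\phi_\bullet}(\rho(\eta),\rho(\xi))$. Moreover
$k_\bullet=k$ on $\C$, and on $\X$ if the bracket is pointwise.
\end{lemma}

\begin{proof}
The action of $g$ preserves $\omega$ and pushes $\rho(\Ad_g\eta)$ forward to
$\rho(\eta)$. So $g^*J_\eta$ and $J_{\Ad_g\eta}$ have the same differential, and
differ by a constant. Evaluating at $\phi_\bullet$ gives \eqref{eq:law}. Taking
$\phi=\phi_\bullet\act g'$ in \eqref{eq:law} gives
$(f\act g')\act g=f\act(g'g)$. Thus $J$ is equivariant for this action, and
$\F=J(\C)$ is invariant.

Differentiating at $g=e$, and using \eqref{eq:kernel} for the last term, we
find the generator $\ad^*_k$ and the identity
\begin{equation}\label{eq:inf}
L_{\rho(\xi)}J_\eta=J_{[\xi,\eta]}+k(\xi,\eta).
\end{equation}
The form $k$ is skew. Apply $[\rho(\xi),\rho(\eta)]=\rho([\xi,\eta])$ to
$J_\zeta$ and evaluate at $\phi_\bullet$. By \eqref{eq:inf} this gives the
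cocycle identity
$k(\xi,[\eta,\zeta])-k(\eta,[\xi,\zeta])=k([\xi,\eta],\zeta)$.

Inserting $J=H_\circ+h_\bullet$ in \eqref{eq:inf} gives
\[
k(\xi,\eta)-k_\bullet(\xi,\eta)
=\langle L_{\rho(\xi)}H_\circ,\eta\rangle-\langle H_\circ,[\xi,\eta]\rangle .
\]
The right side vanishes on the invariant set $\C$, so $k_\bullet=k$ there. For
$\eta\in\fG_c$, Stokes' theorem gives $k_\bullet(\xi,\eta)=0$ on all of $\X$,
hence also $k(\xi,\eta)=0$. If the bracket is pointwise, the right side is the
integral of a form of order $0$ in $\eta$. It vanishes for $\eta\in\fG_c$, and
therefore for all $\eta$.
\end{proof}

\subsection{The constraint gauge ideal}

Put $\fGo\doteq\{\eta\in\fG: J_\eta|_\C=0\}$, the annihilator of $\F$, and
$J_\circ\doteq J|_{\fGo}$. The momentum map $J_\circ$ is local, being the
integral of the restriction of $\bH-\bH(\phi_\bullet)$ to $\fGo$.

\begin{proposition}\label{prop:ideal}
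The subspace $\fGo$ is an $\Ad$-invariant ideal, and $k(\fG,\fGo)=0$. The map
$J_\circ$ is $\G$-equivariant, with zero set $\C$. If a subalgebra
$\mathfrak H\subset\fG$ has a momentum map $J'$ vanishing on $\C$, then
$\mathfrak H\subset\fGo$ and $J'=J|_{\mathfrak H}$.
\end{proposition}

\begin{proof}
Let $\eta\in\fGo$. Since $\phi_\bullet\act g\in\C$, pairing \eqref{eq:law} with
$\eta$ gives
\[
J_\eta(\phi\act g)=J_{\Ad_g\eta}(\phi)\qquad(\phi\in\X).
\]
For $\phi\in\C$ the left side is zero, so $\Ad_g\eta\in\fGo$. Being closed and
$\Ad$-invariant, $\fGo$ is an ideal. The displayed identity is then the
equivariance of $J_\circ$. At $\phi=\phi_\bullet$, its derivative in $g$ is
$k(\cdot,\eta)=0$.

The map $J_\circ$ vanishes on $\C$ by definition. The support criterion shows
first that $\fG_c\subset\fGo$, and then that $J_\circ(\phi)=0$ implies
$\phi\in\C$.

Finally, $J'-J|_{\mathfrak H}$ has zero differential and vanishes at
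$\phi_\bullet$, so it is zero. Hence $J|_{\mathfrak H}$ vanishes on $\C$, which
means $\mathfrak H\subset\fGo$.
\end{proof}

This proves Theorem \ref{thm:main} up to and including item (i).

\section{Symplectic and Poisson reduction}\label{sec:reduction}

\subsection{One lemma for both stages}

Let $(M,\omega,\K,\mu)$ and $(\cO,\Omega)$ be as in Section \ref{sec:setup}.

\begin{lemma}[Orbit reduction]\label{lem:reduction}
Let $S\subset\mu^{-1}(\cO)$ be smooth, let $V$ be symplectically closed along
$S$, and put $\beta\doteq\omega|_S-(\mu|_S)^*\Omega$. Then
\begin{equation}\label{eq:split}
TS=V^\omega+V,\qquad
\beta(u+a,u'+a')=\omega(u,u')\quad(u,u'\in V^\omega,\ a,a'\in V).
\end{equation}
If $S/\K$ is smooth, $\beta$ is the pullback of a unique symplectic form on it.
\end{lemma}

\begin{proof}
By equivariance $T\mu(\rho(\xi))=\xi\cdot\mu$, so $T\mu$ maps $V$ onto $T\cO$.
Hence $TS=\ker T\mu+V=V^\omega+V$. For $v\in TS$, equations \eqref{eq:kernel} and
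\eqref{eq:kks} give
\[
\omega(\rho(\xi),v)=\langle T\mu(v),\xi\rangle=\Omega(\xi\cdot\mu,T\mu(v)),
\]
so $V$ annihilates $\beta$. On $V^\omega=\ker T\mu$ the forms $\beta$ and
$\omega$ agree. This proves \eqref{eq:split}.

By \eqref{eq:split}, $\beta$ is invariant, because $\omega$ and $V$ are. Also
$u+a\in\ker\beta$ if and only if $u\in V^{\omega\omega}=V$, so $\ker\beta=V$.

The form $\delta\beta=-(\mu|_S)^*\delta\Omega$ is annihilated by $\ker T\mu$. It
is annihilated by $V$ as well, since
$i_{\rho(\xi)}\delta\beta=L_{\rho(\xi)}\beta-\delta i_{\rho(\xi)}\beta=0$. These
two subspaces span $TS$, so $\delta\beta=0$. Thus $\beta$ descends to a closed
form on $S/\K$, which is nondegenerate because $\ker\beta=V$.
\end{proof}

\subsection{First stage: constraint reduction}

\begin{assumption}\label{a2}
The ideal $\fGo$ is the Lie algebra of a connected, locally exponential, normal
Lie subgroup $\Go\subset\G$. The quotient $\uG\doteq\G/\Go$ is a locally
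exponential Lie group with Lie algebra $\ufG\doteq\fG/\fGo$.
\end{assumption}

\begin{assumption}\label{a3}
The quotient $\pi_\circ\colon\C\to\C/\Go$ is smooth.
\end{assumption}

\begin{assumption}\label{a4}
The distribution $V_\circ\doteq\rho(\fGo)$ is symplectically closed along $\C$.
\end{assumption}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By Assumption \ref{a1}(c) and \eqref{eq:kernel},
$T\C=\ker TJ_\circ=V_\circ^\omega$. Therefore
\[
(T\C)^\omega=V_\circ^{\omega\omega}=V_\circ\subset T\C,
\]
where the inclusion holds because $\C$ is invariant. So $\C$ is coisotropic, and
its characteristic distribution is spanned by the fields $\rho(\xi)$ with
$\xi\in\fGo$. Their flows generate the action of $\Go$, so the characteristic
leaves are the $\Go$-orbits. Under Assumption \ref{a3} these are also the maximal
connected integral manifolds, since $\pi_\circ$ is constant along every curve
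tangent to $V_\circ$. Lemma \ref{lem:reduction}, applied to
$(\X,\omega,\Go,J_\circ)$ and $\cO=\{0\}$, then gives the symplectic form $\uom$
with $\pi_\circ^*\uom=\omega|_\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
The group $\G$ preserves $\C$ and normalises $\Go$, so it acts on $\uC$ through
$\uG$.\footnote{The action of $\G$ is smooth because $\pi_\circ$ has local
sections. In exponential charts $\G\to\uG$ is an open linear surjection $p$. A
map $F$ is smooth whenever $F\circ p$ is, since the iterated directional
derivatives of $F\circ p$ descend to those of $F$. So the action of $\uG$ is
smooth too.} It preserves $\uom$ because it preserves $\pi_\circ^*\uom$.

For $\xi\in\fGo$, the right side of \eqref{eq:inf} vanishes on $\C$ by
Proposition \ref{prop:ideal}. As $\Go$ is connected, $J|_\C$ is constant on its
orbits. Hence $h_\bullet|_\C=J|_\C=\uh\circ\pi_\circ$, where $\uh$ is smooth
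because $\pi_\circ$ has local sections. The values of $\uh$ annihilate $\fGo$, so
they lie in $\ufG^*$. The cocycle $k$ descends to $\ufG$ by Proposition
\ref{prop:ideal}. The identities
\[
i_{\rho(\xi)}\uom=\delta\langle\uh,\xi\rangle,\qquad
\langle L_{\rho(\xi)}\uh,\eta\rangle=\langle\uh,[\xi,\eta]\rangle+k(\xi,\eta),
\qquad \uh(x\act g)=\uh(x)\act g
\]
hold because their pullbacks to $\C$ are the corresponding identities for $J$.
\end{proof}

\subsection{Second stage: the superselection sectors}

Let $\uS_{[f],q}$ be the components of $\uh^{-1}(\cO_f)$, and put
$\uV\doteq\rho(\fG)\subset T\uC$.

\begin{assumption}\label{a5}
Each $\uS_{[f],q}$ is smooth, and so is its quotient by $\uG$.
\end{assumption}

\begin{assumption}\label{a6}
The distribution $\uV$ is symplectically closed in $(\uC,\uom)$.
\end{assumption}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
The orbits partition $\F$, so the sets $\cS_{[f],q}$ partition $\C$. Each is
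invariant, because $J$ is equivariant and $\G$ is connected. Their quotients
therefore partition $\C/\G\simeq\uC/\uG$.

The submersion $\pi_\circ$ is open and has connected fibres. So, with matching
labels, $\cS_{[f],q}=\pi_\circ^{-1}(\uS_{[f],q})$. This is a submanifold, and
$\cS_{[f],q}/\G=\uS_{[f],q}/\uG$. Apply Lemma \ref{lem:reduction} to
$(\uC,\uom,\G,\uh)$ and $\cO=\cO_f$. It gives a unique symplectic form on
$\uuS_{[f],q}$ whose pullback to $\uS_{[f],q}$ is $\uom-\uh^*\Omega_{[f]}$.
Pulling back further along $\pi_\circ$ gives the stated formula.
\end{proof}

\subsection{The Poisson structure and its leaves}

\begin{proof}[Proof of Theorem \ref{thm:main}(v)]
Let $\upi\colon\uC\to\uuC$ be a smooth quotient, let $x\in\uC$, and put
$y=\upi(x)$, so that $T_y\uuC=T_x\uC/\uV_x$. For $u\in\uV_x^{\uom}$, the
covector $\uom(u,\cdot)$ vanishes on $\uV_x$ and so defines
$u^\flat\in T^*_y\uuC$. The map $u\mapsto u^\flat$ is injective. Set
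\begin{equation}\label{eq:anchor}
T^{\mathsf p}_y\uuC\doteq\{u^\flat:u\in\uV_x^{\uom}\},\qquad
\Pi^\sharp(u^\flat)\doteq T\upi(u).
\end{equation}
By invariance of $\uom$ and $\uV$, neither depends on the choice of $x$. The map
$\Pi^\sharp$ is skew, because $u^\flat(\Pi^\sharp v^\flat)=\uom(u,v)$. The smooth
sections of $T^{\mathsf p}\uuC$ are by definition the $X^\flat$, for $X$ a smooth
invariant vector field with values in $\uV^{\uom}$.

Identify functions on $\uuC$ with invariant functions on $\uC$. Suppose such a
function $F$ has a smooth Hamiltonian vector field $X_F$, that is,
$i_{X_F}\uom=\delta F$. Then $X_F$ is invariant by uniqueness, and it lies in
$\uV^{\uom}$ because $\delta F(\uV)=0$. So the $\mathsf p$-functions are exactly
the invariant Hamiltonian functions, and $\{F,G\}=X_F(G)$.

These functions form an algebra, since $X_{FG}=FX_G+GX_F$, and the bracket obeys
the Leibniz rule. From $L_{X_F}\uom=0$ we get
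\[
i_{[X_F,X_G]}\uom=L_{X_F}\delta G=\delta\{F,G\}.
\]
Hence $\{F,G\}$ is a $\mathsf p$-function, with $X_{\{F,G\}}=[X_F,X_G]$.
Applying this equality to a third function gives the Jacobi identity.

The sectors are connected and partition $\uuC$. Each is included smoothly in
$\uuC$, as one sees using local sections of $\uS_{[f],q}\to\uuS_{[f],q}$.
Comparing \eqref{eq:split} with \eqref{eq:anchor} gives
\begin{gather*}
T_y\uuS_{[f],q}=(\uV_x^{\uom}+\uV_x)/\uV_x=\mathrm{Im}\,\Pi^\sharp_y,\\
\uuom_{[f],q}(\Pi^\sharp u^\flat,\Pi^\sharp v^\flat)=\uom(u,v)
=u^\flat(\Pi^\sharp v^\flat).
\end{gather*}
So the sectors are immersed, and they are the symplectic leaves.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}[Singular quotients]\label{rmk:singular}
The bracket was computed on $\uC$. So the invariant Hamiltonian functions form a
Poisson algebra of functions on $\uuC$ even when $\uuC$ is not a manifold. By
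\eqref{eq:split}, $X_F$ is tangent to each $\uS_{[f],q}$ and satisfies
$i_{X_F}\beta=\delta F$ there. Hence restriction to a sector is always a
morphism of Poisson algebras. Moreover $X_F\in\ker T\uh$, so its trajectories
conserve the flux and never leave their sector.
\end{remark}

\section{Remarks on the assumptions}\label{sec:remarks}

Nothing in this section is used in the proof.

\begin{remark}[Tangent spaces of level sets]
In \cite[\S6.1]{RS22}, the inclusion $V_\circ^\omega\subset T\C$ is deduced from
$\C=J_\circ^{-1}(0)$. That step is Definition \ref{def:smooth}(a), and it is not
enough for $\C$ to be a submanifold as a set. For example, let
$\G=C^\infty(\Sigma)$ rotate the fields $(a,p)\in C^\infty(\Sigma,\mathbb R^2)$
pointwise, with
\[
\bom=(\delta a\wedge\delta p)\,\mathrm{vol},\qquad
\langle\bH,\xi\rangle=\tfrac12\xi\,(a^2+p^2)\,\mathrm{vol}.
\]
Then $\C=\{0\}$ is a connected submanifold with constant isotropy, $\Go=\G$, and
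$V_\circ=0$ is symplectically closed. But $\C$ is not coisotropic.

At the second stage, the condition is forced by item (v). The image of the map
$\Pi^\sharp$ in \eqref{eq:anchor} is always $T\upi(\ker T\uh)$. So a sector can be
a leaf only if $T\uS_{[f],q}=\ker T\uh+\uV=(T\uh)^{-1}(T\cO_f)$.
\end{remark}

\begin{remark}[The cocycle off the constraint set]
The argument of \cite[\S4.3]{RS22} treats $\bH_\circ\circ\Ad_g$ as a form of
order $0$. This is correct for a pointwise bracket, as in Yang--Mills,
Chern--Simons and $BF$ theory. For other brackets, $k_\bullet$ need not be a
cocycle off $\C$. Take $\Sigma=[0,1]$, fields $(a,p,b,r)$, and the two-step
nilpotent algebra $\fG=C^\infty(\Sigma,\mathbb R^3)$ with
$[\xi,\eta]=(0,0,\xi_1\eta_2'-\eta_1\xi_2')$. Put
\[
\bom=(\delta a\wedge\delta p+\delta b\wedge\delta r)\,dx,\qquad
\langle\bH,\xi\rangle=(\xi_1p+\xi_2'ar+\xi_3r)\,dx .
\]
The form $\bH$ is equivariant, and it generates the action
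$\rho(\xi)=(\xi_1,-\xi_2'r,\xi_2'a+\xi_3,0)$. Here $\C=\{p=r=0\}$ and
$\langle h,\eta\rangle=[\eta_2ar]_0^1$. So
$k_\bullet(\xi,\eta)=[\xi_1\eta_2r]_0^1$, which is neither constant nor skew on
$\X$.
\end{remark}

\begin{remark}[Local triviality]\label{rmk:trivial}
In \cite[Definitions 2.4 and 2.5]{RS22}, partial cotangent bundles are
subbundles of the cotangent bundle. This property is assumed there, even for a
symplectic manifold. We neither use it nor claim it in general. By
\eqref{eq:anchor}, $T^{\mathsf p}\uuC\simeq(\ker T\uh)/\uG$, so it is a
regularity condition on one more quotient. It holds, for example, if $\upi$ is a
principal $\uG$-bundle and $\ker T\uh$ is a subbundle of $T\uC$.
\end{remark}

\end{document}
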